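\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cI}{\mathcal I}
\newcommand{\sP}{\mathsf P}
\newcommand{\nd}{n_\dagger}

\begin{document}
\title{\bf\Large Heavy-tail asymptotics for the busy period of a critically loaded Generalised Jackson Network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a Generalised Jackson Network on the boundary of its stability region. Any number of stations may have load one, and the heaviest service times have power tails of index $\alpha\in(1,2)$. Under a connectivity condition, we prove that the busy period $B$ behaves in one of three ways: $\P(B>x)\sim Ax^{-\kappa/\alpha}$ with $0<\kappa\le1$, or $\P(B>x)\sim A/\log x$, or $\P(B=\infty)>0$.

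For one critical station we give an explicit criterion for the three cases and an explicit equation for $\kappa$. Both involve the constants in front of the service time tails. A heavy tail at an arbitrarily lightly loaded station can make such a network transient. On the other hand, a network with arbitrarily many critical stations can be recurrent. Neither is possible with exponential service times.
\end{abstract}

\begin{quotation}
\noindent{\bf Keywords:} Generalised Jackson Network, Busy Period, Critical Load, Heavy Tails, Recurrence and Transience, Self-Similar Process

\noindent{\it MSC (2020):} 60K25, 60J25, 60G52, 60F10
\end{quotation}

\tableofcontents

\section{Introduction}

The busy period is among the oldest objects of queueing theory, and the classical single-server results are collected in Prabhu's monograph \cite{Prabhu}. For a stable single-server queue with regularly varying service times, its tail was found by De Meyer and Teugels \cite{DMT} for Poisson input and by Zwart \cite{Zwart} for renewal input.

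Foss, Miyazawa and Yuan \cite{FMY} recently passed from one server to an arbitrary open Generalised Jackson Network (GJN). Suppose that all loads are below one and that the heaviest service time tails are of order $x^{-\alpha}$. Their theorem then shows that $\P(B>x)$ has this same order, because a long busy period is caused by a single long service. The routing, the loads and the tail constants affect only the prefactor.

On the boundary of the stability region, the first question is whether the network empties at all. A single-server queue does, and for $\alpha\in(1,2)$ the theory of ladder epochs (see \cite{Doney}) leads to a tail of order $x^{-1/\alpha}$. For networks with Poisson input and exponential services, the question has just been settled by Popov \cite{Popov}: if no station is overloaded, the network is recurrent if and only if at most two stations have load one. Reflected random walks in the quadrant with zero drift and finite variance are treated in \cite{AFM,CMW}. For infinite variance, Georgiou, Menshikov, Petritis and Wade \cite{GMPW} classify chains on the half-line and find the critical moments of their passage times; they pose the quadrant as an open problem. We know of no earlier result on the recurrence or the busy period of a critical network with infinite-variance service times.

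This paper gives the classification for such networks, with exact asymptotics for $\P(B>x)$ in all recurrent cases, including the borderline one. The answer differs from those in \cite{FMY} and \cite{Popov} in three respects.
\begin{itemize}
\item The tail \emph{index} of $B$ depends on the tail \emph{constants} of the service times and on the routing.
\item One critical station can be enough for transience. Consider two queues in tandem, the second critical, with service time tails $c_{\rm up}x^{-\alpha}$ and $c_{\rm down}x^{-\alpha}$. The busy period is a.s.\ finite if and only if
\[
c_{\rm up}/c_{\rm down}\le \alpha\pi/|\sin\pi\alpha|,
\]
however small the load of the first queue is.
\item No number of critical stations forces transience.
\end{itemize}
The mechanism is starvation. A long service elsewhere may leave a critical server idle, and that server has no spare capacity to make up the lost time. When the content of the network has size $y$, such losses are of order $y$ and occur on the time scale $y^\alpha$. These are also the scales of the fluctuations of the critical server itself, so the two effects compete at every scale.

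Our proof uses several known ideas. The reflection map is that of Harrison and Reiman \cite{HR}. Long interruptions of service were turned into jumps of a reflected process by Chen and Whitt \cite{CW}, and jumps of ``maximum'' type occur in tandem queues with identical service times \cite{GTZ}. The role of a Cram\'er root for self-similar processes, and for chains attracted to them, is familiar from \cite{Lamperti,Rivero,BK}. The constant $\pi/|\sin\pi\alpha|$ and the ratio of Gamma functions in Theorem \ref{th2} appear in the one-dimensional setting of \cite{GMPW}. We obtain a harmonic function by summing the defects of an approximate one, as in \cite{DW,DKW}. What we add is a limiting model that retains the effect of the non-critical stations, its regeneration at big jumps, and an approximation of the network accurate enough to transfer exact asymptotics.

Section \ref{sec:main} contains the model and the results. Section \ref{sec:aux} introduces the fluid and limiting models and outlines the proof. Section \ref{sec:limit} analyses the limiting model, and Section \ref{sec:approx} couples it with the network. The proof of the main theorem is completed in Section \ref{sec:completion}. Section \ref{sec:explicit} proves the explicit criteria and works out a two-server example, and Section \ref{sec:open} lists what remains open. The Appendices contain a maximal inequality and the Kesten--Goldie theorem.

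\medskip
\noindent{\bf Notation.} We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if $f/g$ stays between two positive constants. Vectors are rows, $e_k$ is the $k$-th unit vector, and inequalities and maxima of vectors are taken coordinatewise. The letters $c$ and $C$ denote positive constants that may change from line to line. They do not depend on the initial state, whereas $C_z$ may depend on the state $z$.

\section{Description of the model and the main results}\label{sec:main}

There are $K$ single-server first-come-first-served stations. The inter-arrival times $t_1,t_2,\dots$ are i.i.d.\ with mean $a$, and an arriving customer joins station $k$ with probability $p_{0,k}$. The successive service times $\sigma_{k,1},\sigma_{k,2},\dots$ at station $k$ are i.i.d.\ with mean $1/\mu_k$. After a service at $j$, a customer moves to $k$ with probability $p_{j,k}$, and leaves with the remaining probability. All these times are strictly positive, and all times and routing decisions are independent.

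The matrix $P=(p_{j,k})_{1\le j,k\le K}$ satisfies $P^n\to0$. Let $G=(I-P)^{-1}$, with entries $g_{j,k}$ and rows $G_j$. Thus $g_{j,k}$ is the mean number of visits to $k$ by a customer who starts at $j$. The vector of throughputs is $\lambda=a^{-1}p_0G$, where $p_0=(p_{0,k})$, and we assume that all $\lambda_k>0$. The load of station $k$ is $\rho_k=\lambda_k/\mu_k$.

The state $Z(t)$ consists of the queue lengths $Q_k(t)$, the residual service times $R_k(t)$ (zero at empty stations), and the residual inter-arrival time $R_0(t)$. It is a right-continuous strong Markov process. Put $B=\inf\{t\ge0:Q(t)=0\}$. We write $\P_z$ when the initial state is $z$. Under $\P$, a customer has just arrived in an empty network, so $B$ is the busy period of \cite{FMY}.

\medskip
\noindent{\bf Critical heavy-tail assumptions.}
\begin{itemize}
\item[(A1)] All $\rho_k\le1$, and the set $\cC=\{k:\rho_k=1\}$ of \emph{critical} stations is not empty. We put $\cS=\{k:\rho_k<1\}$.
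\item[(A2)] For some $\alpha\in(1,2)$, $\delta>0$ and $c_k\ge0$,
\[
\P(\sigma_{k,1}>x)=c_kx^{-\alpha}+O(x^{-\alpha-\delta}),\qquad x\to\infty .
\]
The distribution of $t_1$ has unbounded support, and $\E t_1^{\alpha+\delta}<\infty$.
\item[(A3)] There is a station, denoted by $*$, such that $c_*>0$ and $g_{*,j}>0$ for all $j\in\cC$.
\end{itemize}
We may and do assume that $\delta<\min(\alpha-1,2-\alpha)$. Condition (A3) asks that all critical stations be reachable from one heavy-tailed station. If the critical stations are heavy-tailed, it holds whenever there is only one of them, whenever $P$ is irreducible, and in every tandem line.

\begin{theorem}\label{th1}
Under {\rm(A1)--(A3)}, exactly one of the following holds.
\begin{itemize}
\item[\rm(i)] $\P(B>x)\sim Ax^{-\kappa/\alpha}$ for some $\kappa\in(0,1]$ and $A\in(0,\infty)$.
\item[\rm(ii)] $\P(B>x)\sim A/\log x$ for some $A\in(0,\infty)$.
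\item[\rm(iii)] $\P(B=\infty)>0$, so that the network empties only finitely many times a.s.
\end{itemize}
The case that occurs, and the exponent $\kappa$, depend only on $\alpha$, $\lambda$, $P$, $\cC$ and $(c_k)$. More precisely, for the random variable $Y$ defined in Section \ref{sec:limit}, the three cases correspond to $\E_v\log Y<0$, $=0$ and $>0$, and $\kappa$ is the positive root of $\E_vY^\kappa=1$.
\end{theorem}

In particular, the loads of the non-critical stations play no role in the classification. At a generic point of the boundary of the stability region there is one critical station, and then the classification is explicit.

\begin{theorem}\label{th2}
Assume {\rm(A1)--(A3)} and $\cC=\{1\}$. For $k\ne1$ put
\[
\gamma_k=\lambda_k\frac{g_{k,1}}{g_{k,k}},\qquad r_k=\frac{g_{1,k}\,g_{k,1}}{g_{1,1}\,g_{k,k}}\in[0,1),
\]
and for $q\le1$ put
\begin{equation}\label{Psi}
\Psi(q)=\sum_{k\ne1}\lambda_kc_k\gamma_k^\alpha\int_1^\infty\frac{x^{q-1}\,dx}{(x-r_k)^\alpha}
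-\lambda_1^{1+\alpha}c_1\frac{\Gamma(2-\alpha)\Gamma(\alpha-q)}{(\alpha-1)\Gamma(1-q)} ,
\end{equation}
where $1/\Gamma(0)=0$. Case {\rm(i)}, {\rm(ii)} or {\rm(iii)} holds according as $\Psi(0)<0$, $\Psi(0)=0$ or $\Psi(0)>0$. In case {\rm(i)}, $\kappa$ is the unique root of $\Psi$ in $(0,1]$. In particular, $B<\infty$ a.s.\ if and only if
\[
\sum_{k\ne1}\lambda_kc_k\gamma_k^\alpha\int_1^\infty\frac{dx}{x(x-r_k)^\alpha}\le\frac{\pi\lambda_1^{1+\alpha}c_1}{|\sin\pi\alpha|}.
\]
\end{theorem}

Both recurrence and transience occur for every number of critical stations.

\begin{theorem}\label{th3}
Assume {\rm(A1)--(A3)}.
\begin{itemize}
\item[\rm(a)] If $c_j=0$ for some $j\in\cC$, then case {\rm(iii)} holds.
\item[\rm(b)] Fix $\lambda$, $P$, $\cC$ and $(c_k)$, with $c_j>0$ for all $j\in\cC$. Then case {\rm(i)} holds for all $\alpha$ sufficiently close to $1$, and $\kappa\to1$ as $\alpha\downarrow1$.
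\end{itemize}
\end{theorem}

\section{Auxiliary models and the scheme of the proof of Theorem \ref{th1}}\label{sec:aux}

\subsection{Projections and reflection}

Let $w=(1,\dots,1)G$ and $\|u\|=\max_k|u_k|/w_k$. Since $wP=w-(1,\dots,1)$, there is $\theta<1$ with $\|uP\|\le\theta\|u\|$. Define the cones
\[
\cK=\{u:u\ge uP\}=\{qG:q\ge0\},\qquad \cM=\{u\in\cK:u_k=(uP)_k\text{ for all }k\in\cS\}.
\]
The norm of an element of $\cM$, or of a difference of two elements, is attained at a critical coordinate.

Let $\Pi(u)$ be the solution $u'$ of $u'=u\vee u'P$. Let $\Pi_0(u)$ be the solution $u'$ of
\[
u'_j=u_j\vee(u'P)_j\quad(j\in\cC),\qquad u'_k=(u'P)_k\quad(k\in\cS).
\]
In both cases the right-hand side is a monotone contraction in $u'$. By iteration, $\Pi(u)$ is the least element of $\cK$ that dominates $u$, and $\Pi_0(u)\in\cM$ is the least element of $\cK$ that dominates $u$ on $\cC$. Both maps are monotone, convex and positively homogeneous. They are non-expansive, because $w\in\cK$. Also $\Pi_0(u)=u$ on $\cM$. Finally $\Pi(e_k)=G_k/g_{k,k}$, because $g_{i,j}\ge g_{i,k}g_{k,j}/g_{k,k}$.

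For a c\`adl\`ag path $f$ with $f(0)\in\cK$, let $u=\cR f$ be the unique locally bounded solution of
\begin{equation}\label{refl}
u_j(t)=\max\Big\{f_j(t),\ \sup_{s\le t}\big[(u(s)P)_j+f_j(t)-f_j(s)\big]\Big\},\qquad 1\le j\le K.
\end{equation}
By Skorokhod's lemma, \eqref{refl} says that $u$ stays in $\cK$, and that $u_j-f_j$ is non-decreasing from zero and grows only when $u_j=(uP)_j$. This is the reflection map of \cite{HR} in the coordinates $u=qG$. Since $\theta<1$, equation \eqref{refl} gives
\begin{align}
\sup_{s\le t}\|\cR f(s)-\cR f'(s)\|&\le C\sup_{s\le t}\|f(s)-f'(s)\|,\label{lip}\\
\sup_{s\le t}\|\cR f(s)\|&\le C\|f(0)\|+C\max_j\sup_{s\le s'\le t}\big(f_j(s')-f_j(s)\big).\label{osc}
\end{align}
If $f$ is linear with slope $b$ on $[t_0,t_0+t]$, then
\begin{equation}\label{linear}
\cR f(t_0+t)=\Pi\big(\cR f(t_0)+tb\big).
\end{equation}
Indeed, for $u\in\cK$, each coordinate of $\Pi(u+tb)-u-tb$ is convex in $t$, non-negative, and zero at $t=0$. It is therefore non-decreasing. Moreover, it is positive only when the corresponding constraint is tight.

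\subsection{The network as a reflected process}

Let $N(t)=Q(t)G$. Thus $N_k(t)$ is the mean number of services that station $k$ has yet to complete for the customers present. For a state $z$, with corresponding $N$ and $R_k$, we define its size by
\[
|z|=1+\|N\|+R_0+\dots+R_K .
\]
Let $D_k(t)$ be the number of services completed at $k$ by time $t$. Multiplying the balance equation for $Q(t)$ by $G$, we get
\begin{equation}\label{balance}
N(t)=N(0)+(t-R_0(0))^+\lambda-D(t)+\xi(t).
\end{equation}
Here $\xi(t)$ is the sum of the centred counts of external arrivals and of routing decisions, multiplied by $G$.

Fix a large level $\ell\le\infty$. Call a service \emph{long} if it is in progress at time $0$ or if its length exceeds $\ell$. Up to time $t$, let station $k$ spend time $\Phi_k(t)$ on long services and be idle for time $I_k(t)$. Put $\mu_k^\ell=1/\E[\sigma_{k,1};\sigma_{k,1}\le\ell]$, and define $\xi^\ell$ by
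\[
D_k(t)=\mu_k^\ell\big(t-\Phi_k(t)-I_k(t)\big)-\xi_k^\ell(t).
\]
Since $I_k$ grows only when $Q_k=N_k-(NP)_k=0$, we obtain
\begin{equation}\label{rep}
N=\cR(f^\ell+\xi+\xi^\ell),\qquad f_k^\ell(t)=N_k(0)+\lambda_k(t-R_0(0))^+-\mu_k^\ell\big(t-\Phi_k(t)\big).
\end{equation}

Let $\nu_k(t)$ be the least $n$ with $\sigma_{k,1}+\dots+\sigma_{k,n}>t$. It is a stopping time, independent of the routing decisions, and $\E\nu_k(t)\le Ct$ for $t\ge1$. We have $D_k(t)\le\nu_k(t)$ and
\[
\sup_{s\le t}|\xi_k^\ell(s)|\le C+C\max_{n\le\nu_k(t)}\Big|\sum_{i\le n}\big(\sigma_{k,i}{\bf 1}(\sigma_{k,i}\le\ell)-1/\mu_k^\ell\big)\Big| .
\]
The arrival count is controlled by the centred sums of the $t_i$ in the same way. Lemma \ref{lem:max} and Doob's inequality now give, for $t\ge1$, $r>0$ and finite $\ell$,
\begin{equation}\label{noise}
\begin{gathered}
\P_z\Big(\sup_{s\le t}\|\xi(s)\|>r\Big)\le\frac{Ct}{r^{\alpha+\delta}},\qquad
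\P_z\Big(\sup_{s\le t}\|\xi^\infty(s)\|>r\Big)\le\frac{Ct}{r^{\alpha}},\\
\P_z\Big(\sup_{s\le t}\|\xi^\ell(s)\|>r\Big)\le\frac{Ct\ell^{2-\alpha}}{r^{2}} .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:size}
For $t\ge1$ and $r>0$,
\[
\P_z\Big(\sup_{s\le t}|Z(s)|>C|z|+r\Big)\le Ctr^{-\alpha}.
\]
If the network is empty in state $z$, then $\P_z(\sup_{s\le t}\|N(s)\|>r)\le Ctr^{-\alpha}$.
\end{lemma}
\begin{proof}
Take $\ell=\infty$, so that $\Phi_k(t)=t\wedge R_k(0)$. As $\lambda_k\le\mu_k$, the increments of $f_k^\infty$ are at most $\lambda_kR_k(0)$. The bounds for $N$ follow from \eqref{osc}, \eqref{rep} and \eqref{noise}. By Wald's identity, the probability that a service time or an inter-arrival time longer than $r$ begins in $(0,t]$ is at most $Ctr^{-\alpha}$.
\end{proof}

\subsection{The fluid model}

The path $\cR f^\infty$ is deterministic. It is a fluid model in which station $k$ is frozen for the time $R_k(0)$ and the input is off for the time $R_0(0)$. For $u\in\cM$ and $s\ge0$, define
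\[
J_k(u,s)=\Pi_0\big(\Pi(u+\lambda_kse_k)\big).
\]
This map is monotone and non-expansive in $u$, Lipschitz in $s$, and satisfies $J_k(u,s)\ge u$.

\begin{lemma}\label{lem:fluid}
{\rm(a)} For $t\ge C|z|$, the path $\cR f^\infty(t)$ equals a constant $\Theta(z)\in\cM$. For every $u\in\cM$,
\begin{equation}\label{Theta}
\|\Theta(z)-u\|\le C\big(\|N-u\|+R_0+\dots+R_K\big).
\end{equation}
{\rm(b)} Without interruptions, the fluid model rests at any $u\in\cM$. If station $k$ is then frozen for a time $s$, the model comes to rest at $J_k(u,s)$ within time $C(\|u\|+s)$.
\end{lemma}
\begin{proof}
Suppose that the last interruption ends with the path at $u'\in\cK$. By \eqref{linear}, after a further time $t$ the path is at $\Pi(u'-t(\mu-\lambda))$. The critical coordinates of the argument do not change, and the others are negative for $t\ge C\|u'\|$. From then on the path equals $\Pi_0(u')$. If $u'\in\cM$, it equals $u'$ throughout. This gives the first assertions of (a) and (b), and \eqref{Theta} follows from \eqref{lip}.

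At the end of the freeze in (b), the path is at $u'=\Pi(u-s(\mu-\lambda)+s\mu_ke_k)$. The argument is at most $u+\lambda_kse_k$, with equality on $\cC\cup\{k\}$. Since $u'\ge u$ on $\cC$, we have $u'\ge\Pi_0(u)=u$. Hence $u'=\Pi(u+\lambda_kse_k)$.
\end{proof}

\subsection{The limiting model}

For each station $k$, take an independent Poisson process of \emph{atoms} $(t,k,s)$ with intensity $\lambda_kc_k\alpha s^{-\alpha-1}\,dt\,ds$. We call $s$ the \emph{mark}; it stands for the length of a service. For $\ell>0$ and $j\in\cC$, put
\[
d_j^\ell=\frac{\lambda_j^2c_j\alpha}{\alpha-1}\,\ell^{1-\alpha},\qquad
L_j^\ell(t)=\lambda_j\sum_{(t',j,s):\,t'\le t,\ s>\ell}s\ -\ td_j^\ell ,
\]
and let the other coordinates of $d^\ell$ and $L^\ell$ be zero. As $\ell\downarrow0$, $L^\ell$ converges a.s., locally uniformly, to a process $L$. Its coordinates are centred $\alpha$-stable L\'evy processes without negative jumps; $L_j\equiv0$ if $c_j=0$.

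Define a process $X^\ell$ in $\cM$ as follows. At an atom $(t,k,s)$ with $s>\ell$, it jumps from $u$ to $J_k(u,s)$. Between such atoms it moves by the flow $u\mapsto\Pi_0(u-td^\ell)$.

To pass to the limit, put $\widehat X^\ell(t)=\Pi(X^\ell(t-)+\lambda_kse_k)$ at the atoms with $k\in\cS$ and $s>\ell$, and $\widehat X^\ell(t)=X^\ell(t)$ at all other times. Let $f=X^\ell(0)+L^\ell$. For $j\in\cC$, the difference $X_j^\ell-f_j$ is non-decreasing from zero. It grows only when the inequality $X_j^\ell\ge(\widehat X^\ell P)_j$ is an equality. Between atoms this follows as in \eqref{linear}, and at atoms it follows from the equations defining $\Pi$ and $\Pi_0$. Hence, for $j\in\cC$,
\[
X_j^\ell(t)=\max\Big\{f_j(t),\ \sup_{s\le t}\big[(\widehat X^\ell(s)P)_j+f_j(t)-f_j(s)\big]\Big\}.
\]
Consider two processes $X',X''$ of this form, with inputs $f',f''$. An atom ignored by one of them may be given mark zero in it. Let $\varepsilon$ be the largest difference between their marks at stations in $\cS$ up to time $t$. Then
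\[
\sup\|X'-X''\|\le\theta\big(\sup\|X'-X''\|+C\varepsilon\big)+2\sup\|f'-f''\| ,
\]
with all suprema over $[0,t]$. Therefore
\begin{equation}\label{compare}
\sup\|X'-X''\|\le C\big(\varepsilon+\sup\|f'-f''\|\big),
\end{equation}
where $C$ depends only on $P$ and $\lambda$.

Thus $X^\ell$ converges a.s., locally uniformly, to a process $X$, which we call the \emph{limiting model}. We write $\P_u$ for its law from $u\in\cM$. Let $\Lambda_t$ be the sum of $\sup_{s\le t}\|L(s)\|$ and the largest mark at the stations in $\cS$ up to time $t$. Then $\P(\Lambda_t>r)\le Ctr^{-\alpha}$. The following properties are inherited from $X^\ell$ and \eqref{compare}.
\begin{itemize}
\item[(X1)] $X$ is strong Markov and self-similar: under $\P_u$, the process $rX(r^{-\alpha}t)$ has law $\P_{ru}$.
\item[(X2)] For given atoms, $X(t)$ is monotone and non-expansive in $X(0)$.
\item[(X3)] $X$ jumps only at atoms, by the maps $J_k$, so $\|X\|$ has no negative jumps. For $j\in\cC$, the process $X_j-L_j$ is non-decreasing.
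\item[(X4)] $\sup_{s\le t}\|X(s)-X(0)\|\le C\Lambda_t$ and $\sup_{s\le t}\|X(s)-X^\ell(s)\|\le C\ell+C\sup_{s\le t}\|L(s)-L^\ell(s)\|$.
\end{itemize}
We have $\E e^{-rL_j(t)}\le e^{Ctr^\alpha}$ for $r>0$. Taking $r=t^{-1/\alpha}$ and using (X3), we get
\begin{equation}\label{descent}
\P_u\Big(\inf_{s\le t}\|X(s)\|\le1/2\Big)\le C\exp(-ct^{-1/\alpha}),\qquad\|u\|=1 .
\end{equation}

\subsection{The scheme of the proof}

A sufficiently long service at station $*$ starves all critical stations and erases the shape of the state. Observed at such services, $\log\|X\|$ is a random walk. In Section \ref{sec:limit} this gives homogeneous harmonic and superharmonic functions for $X$, and the tail of the time at which $X$ hits zero.

Section \ref{sec:approx} shows that a network of size $y$ follows $X$ for a time of order $y^\alpha$, with a polynomially small relative error.

In Section \ref{sec:completion} we observe the network at intervals slightly shorter than $|Z|^\alpha$. The superharmonic functions of $X$ become Lyapunov functions for this skeleton chain. They show that the approximation errors are summable over a whole busy period, and this yields exact asymptotics.

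\section{Big jumps in the limiting model}\label{sec:limit}

\subsection{Regeneration}

By (A3), we can choose $M$ with $\lambda_*Mg_{*,j}/g_{*,*}\ge w_j$ for all $j\in\cC$. Let $v=J_*(0,1)/\|J_*(0,1)\|$, and note that $v_j>0$ for $j\in\cC$.

Let $u\in\cM$ and $s>M\|u\|$. The vector $(u_*+\lambda_*s)\Pi(e_*)$ dominates $u$ on $\cC$, and hence everywhere. It therefore equals $\Pi(u+\lambda_*se_*)$, and
\begin{equation}\label{reset}
J_*(u,s)=(u_*+\lambda_*s)\,\Pi_0(\Pi(e_*))\quad\text{is a multiple of }v .
\end{equation}
Call an atom $(t,*,s)$ with $s>M\|X(t-)\|$ a \emph{reset}. Resets occur at rate $\lambda_*c_*M^{-\alpha}\|X\|^{-\alpha}$. Let $\varrho$ be the time of the first one, and put
\[
Y=\|X(\varrho)\|,\qquad T=\inf\Big\{t:\inf_{s\le t}\|X(s)\|=0\Big\}.
\]
For $u\in\cM\setminus\{0\}$, define
\[
h_q(u)=\E_uY^q,\qquad h_{\log}(u)=\E_u\log Y,\qquad m(q)=h_q(v),\qquad\chi=h_{\log}(v).
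\]
By \eqref{reset}, $X(\varrho)=Yv$, and $Y$ has a density. By (X1), the ratios of the norms at successive resets are i.i.d., with the law of $Y$ under $\P_v$.

To estimate $Y$, we cut the path into \emph{stages}. A stage that starts at norm $r$ ends when a time $r^\alpha$ has passed, or a reset occurs, or the norm leaves $(r/2,2r)$, whichever comes first. Let $0=\tau_0<\tau_1<\dots$ be the endpoints of the stages, and write $\varrho=\tau_\nu$.

Let $\|u\|=1$. By (X3) and (X4),
\begin{equation}\label{stage}
1/2\le\|X(\tau_1)\|\le1+C\Lambda_1 .
\end{equation}
Also $\E_u\tau_1\ge c$, because a stage cannot end before time $t<1$ unless $\Lambda_t$ exceeds a fixed positive constant. The reset rate is bounded below during the stage, so $\P_u(\nu=1)\ge p$ for some $p>0$ that does not depend on $u$. Consequently $\varrho<T$ a.s., and
\begin{equation}\label{low}
\P_u\Big(\inf_{t\le\varrho}\|X(t)\|<2^{-n}\Big)\le\P_u(\nu>n)\le(1-p)^n .
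\end{equation}

\begin{lemma}\label{lem:moments}
The set $\cQ=\{q<\alpha:\sup_{\|u\|=1}h_q(u)<\infty\}$ is an open interval containing $0$. For $q\in\cQ$,
\[
h_q(u)\asymp\|u\|^q,\qquad \E_u\sum_{n\le\nu}\|X(\tau_n)\|^q\le C\|u\|^q .
\]
\end{lemma}
\begin{proof}
Clearly $\cQ$ is an interval containing $0$. Let $q\in\cQ$ and $\|u\|=1$. By \eqref{stage} and $\P_u(\nu=1)\ge p$, we have $\E_u[Y^q;\nu=1]\ge c$. So $h_q(u)\asymp1$, and
\[
\E_u[h_q(X(\tau_1));\nu>1]=h_q(u)-\E_u[Y^q;\nu=1]\le(1-c)h_q(u).
\]
Put $\tilde h(u)=h_q(u)\|u\|^{q'-q}$. By \eqref{stage} and dominated convergence, $\tilde h$ satisfies the same inequality with $c/2$ in place of $c$, for all $q'$ close to $q$ and uniformly in $u$. Iterating, and using \eqref{stage} once more, we get
\[
\E_u[\|X(\tau_{n+1})\|^{q'};\nu>n]\le C(1-c/2)^n .
\]
Summing over $n$ gives the stated bound, and shows that $q'\in\cQ$.
\end{proof}

It follows that $h_{\log}(u)=\log\|u\|+O(1)$. The function $m$ is finite near $0$ and strictly convex, with $m(0)=1$ and $m'(0)=\chi$.

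\begin{lemma}\label{lem:holder}
For each compact $\cI\subset\cQ$ there is $\varepsilon_0>0$ with the following property. If $q\in\cI$, $\|u\|=1$ and $\|u-u'\|\le\varepsilon\le1/4$, then
\[
|h_q(u)-h_q(u')|+|h_{\log}(u)-h_{\log}(u')|\le C\varepsilon^{\varepsilon_0}.
\]
\end{lemma}
\begin{proof}
Run $X$ from $u$ and $X'$ from $u'$ with the same atoms, so that $\|X-X'\|\le\varepsilon$ at all times. By \eqref{low}, the norm of $X$ stays above $\sqrt\varepsilon$ on $[0,\varrho]$, except with probability $C\varepsilon^c$.

While it does so, the atoms $(t,*,s)$ with $|s-M\|X(t-)\||\le M\varepsilon$ occur at a rate at most $C\sqrt\varepsilon$ times the reset rate. The integral of the reset rate over $[0,\varrho]$ has mean one. So such an atom occurs with probability at most $C\sqrt\varepsilon$.

Outside these two events, the processes have the same first reset, and $|Y'/Y-1|\le\sqrt\varepsilon$. On the two events we apply H\"older's inequality, which is possible because $\cQ$ is open.
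\end{proof}

\begin{lemma}\label{lem:short}
Let $\|u\|=1$, let $t$ be small, and let $\tau$ be the minimum of $t$ and the first time when $\|X\|\le1/2$. For each $q\in\cQ$,
\[
\E_uh_q(X(\tau))-h_q(u)=(m(q)-1)\vartheta_q,\qquad
\E_uh_{\log}(X(\tau))-h_{\log}(u)=\chi\vartheta_0 ,
\]
where $\vartheta_q\asymp t$ uniformly in $u$.
\end{lemma}
\begin{proof}
Let $\varrho_i$ be the reset times, $Y_i=\|X(\varrho_i)\|$, and $\vartheta_q=\E_u\sum_iY_i^q{\bf 1}(\varrho_i\le\tau)$. By \eqref{reset} and the compensation formula,
\[
\vartheta_q\asymp\E_u\int_0^\tau\|X(s)\|^{q-\alpha}ds\asymp t .
\]
The upper bound uses $\|X\|\ge1/2$ and $q<\alpha$, and the lower bound uses (X4).

By the Markov property, $\E_uh_q(X(\tau))$ is the mean of the $q$-th power of the norm at the first reset after $\tau$. That power equals
\[
Y_1^q+\sum_i{\bf 1}(\varrho_i\le\tau)(Y_{i+1}^q-Y_i^q).
\]
Given the past at time $\varrho_i$, the mean of $Y_{i+1}^q$ is $m(q)Y_i^q$. This proves the first identity. The second is proved in the same way.
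\end{proof}

\subsection{Tail asymptotics for the time to hit zero}

\begin{proposition}\label{prop:T}
Let $\chi<0$. There is $\kappa\in(0,1]\cap\cQ$ with $m(\kappa)=1$ and $m<1$ on $(0,\kappa)$. Further, for some $A_0\in(0,\infty)$,
\[
\P_u(T>t)\sim A_0h_\kappa(u)\,t^{-\kappa/\alpha}\qquad\text{uniformly as }t/\|u\|^\alpha\to\infty .
\]
\end{proposition}
\begin{proof}
Start a new stage at the first time when the norm exceeds $r$. This shows that
\begin{equation}\label{cyclemax}
p\,\P_v\Big(\sup_{t\le\varrho}\|X(t)\|>r\Big)\le\P_v(Y\ge r/2).
\end{equation}
If $m(1)<\infty$, this supremum is integrable. By (X3), $X_j$ is a submartingale for $j\in\cC$, and optional stopping gives $v_j\le m(1)v_j$. So $m(1)\ge1$ in any case. Hence $\kappa=\sup\{q>0:m(q)<1\}$ lies in $(0,1]$, and $m<1$ on $(0,\kappa)$.

We next show that $\kappa\in\cQ$. Put $X^*=\sup_{t<T}\|X(t)\|$. Only finitely many resets occur on a bounded interval on which the norm is bounded away from zero, so $\varrho_n\uparrow T$. For $0<q<\kappa$, summing over the cycles between resets and using \eqref{cyclemax}, we get
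\[
\E_v(X^*)^q\le C\sum_nm(q)^n<\infty .
\]
Choose $C_1\ge1$ such that $u\le C_1v$ for all $u\in\cM$ with $\|u\|=1$. The Markov property at $\varrho$, together with (X1) and (X2), gives
\[
h_q(u)\,\E_v(X^*)^q\le\E_u(X^*)^q\le C_1^q\,\E_v(X^*)^q .
\]
Thus $h_q(u)\le C_1$ for all $q\in(0,\kappa)$, and $\kappa\in\cQ$ by Fatou's lemma. As $\cQ$ is open, $m$ is finite and continuous near $\kappa$. Therefore $m(\kappa)=1$.

We have $T=\varrho+Y^\alpha T'$, where $T'$ is independent of $(\varrho,Y)$ and has the law of $T$ under $\P_v$. Moreover $\varrho\le\sum_{n<\nu}\|X(\tau_n)\|^\alpha$. By Lemma \ref{lem:moments}, there is $q\in(\kappa,\alpha)$ such that
\begin{equation}\label{margin}
\sup_{\|u\|=1}\E_u\big[\varrho^{q/\alpha}+Y^q\big]<\infty .
\end{equation}
Theorem \ref{th:KG} now gives $\P_v(T>t)\sim A_0t^{-\kappa/\alpha}$.

For general $u$ with $\|u\|=1$, condition on $(\varrho,Y)$. On the event $\{\varrho+Y^\alpha\le\varepsilon t\}$, the conditional probability of $\{T>t\}$ is $A_0Y^\kappa t^{-\kappa/\alpha}$, up to a factor that tends to $1$ as $\varepsilon\downarrow0$. By \eqref{margin}, the complementary event has probability $o(t^{-\kappa/\alpha})$ and contributes $o(1)$ to $\E_uY^\kappa$, uniformly in $u$. Scaling completes the proof.
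\end{proof}

\section{Approximation of the network by the limiting model}\label{sec:approx}

\begin{proposition}\label{prop:approx}
There is $\eta\in(0,1)$ with the following property. For all large $y$ and all states $z$ with $|z|\le y$, the network started from $z$ and the process $X$ started from $\Theta(z)$ can be coupled so that, for each $t\in[y^{\alpha-\eta},2y^\alpha]$,
\[
\P\Big(\|N(t)-X(t)\|+\sum_{k=0}^KR_k(t)>y^{1-\eta}\Big)\le y^{-\eta}.
\]
\end{proposition}
\begin{proof}
Fix a small $\beta>0$, and put
\[
\ell=y^{1-\beta},\qquad y_1=y^{(1+\alpha)/2},\qquad H=3y^\alpha .
\]
Call an event \emph{likely} if its complement has probability $O(y^{-c})$. Call a quantity \emph{negligible} if it is $O(y^{1-c})$. In both cases $c>0$ may depend on $\beta$, but not on $z$ or $t$. It suffices to show that the sum in the statement is likely to be negligible, for each $t\in[2y_1,2y^\alpha]$.

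\emph{Step 1: the coupling.} If $c_k>0$, let $s_{k,i}$ be the largest mark among the atoms of station $k$ with times in $((i-1)/\lambda_k,i/\lambda_k]$. These variables are i.i.d.\ with tail $1-\exp(-c_kx^{-\alpha})$. Obtain $\sigma_{k,i}$ from $s_{k,i}$ by the increasing quantile transform. By (A2),
\[
\sigma_{k,i}=s_{k,i}\big(1+O(s_{k,i}^{-\delta})\big)\qquad\text{for large }s_{k,i}.
\]
All other random variables of the network are taken independent of the atoms.

Call an atom \emph{large} if its time is in $[0,H]$ and its mark exceeds $\ell$. For small $\beta$, the following events are likely.
\begin{itemize}
\item No atom with time in $[0,H]$ has a mark within $C\ell^{1-\delta}$ of $\ell$. At a station with $c_k=0$, none of the first $2\lambda_kH$ service times exceeds $\ell$. Indeed, the mean number of exceptions is $O(H\ell^{-\alpha-\delta})$.
\item There are at most $y^{2\beta}$ large atoms, and their marks are at most $y^{1+\beta}$. Indeed, their mean number is $O(y^{\alpha\beta})$, and the mean number of marks above $y^{1+\beta}$ is $O(y^{-\alpha\beta})$.
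\item The times of the large atoms are more than $2y_1$ away from each other, from $0$ and from $t$. This fails with probability $O(y^{2\alpha\beta}y_1/y^\alpha)$.
\end{itemize}

\emph{Step 2: the noise.} By \eqref{noise}, it is likely that $\xi+\xi^\ell$ is negligible on $[0,H]$. By \eqref{lip} and \eqref{rep}, we may then replace $N$ by $\widetilde N=\cR f^\ell$. It is also likely that all inter-arrival times beginning in $(0,H]$ are negligible. By Lemma \ref{lem:size}, it is likely that $|Z|\le y^{1+\beta}$ on $[0,H]$. From now on we work on the intersection of all the events above.

By \eqref{balance}, $D_k(s)=\lambda_ks+O(y^{1+\beta})$ on $[0,H]$, and $y^{1+\beta}=o(y_1)$. Hence the long services begun in $(0,t]$ correspond one-to-one to the large atoms in $[0,t]$. The service that corresponds to $(t',k,s)$ takes place at station $k$, starts at time $t'+O(y^{1+\beta})$, and has length $s+O(y^{1+\beta}\ell^{-\delta})$. No long service is in progress at time $t$. So all $R_k(t)$, $0\le k\le K$, are negligible.

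\emph{Step 3: comparison of $\widetilde N$ with $X^\ell$.} By (A2) and $\delta<\alpha-1$,
\begin{equation}\label{rates}
\mu^\ell-\mu=O(\ell^{1-\alpha}),\qquad\mu_j^\ell-\lambda_j=d_j^\ell+O(\ell^{1-\alpha-\delta})\quad(j\in\cC).
\end{equation}
Divide $[0,t]$ into the \emph{windows} $[0,y_1]$ and $[t'-y_1,t'+y_1]$, where $t'$ runs over the times of the large atoms, and the \emph{gaps} between them.

By \eqref{linear}, $\widetilde N$ evolves over each piece by a non-expansive map. So $\|\widetilde N(t)-X^\ell(t)\|$ is at most the sum of the discrepancies created by the individual pieces. On each piece after the first, the discrepancy is computed by starting both evolutions from the current value $u$ of $X^\ell$. Here $u\in\cM$ and $\|u\|=O(y^{1+3\beta})=o(y_1)$.

In a window, replacing $\mu^\ell$ by $\mu$ and $d^\ell$ by $0$ changes each evolution by $O(\ell^{1-\alpha}y_1)$. After this replacement, Lemma \ref{lem:fluid} applies. Both evolutions end the first window at $\Theta(z)$. They end the window of an atom $(t',k,s)$ at $J_k(u,s)$, up to $O(y^{1+\beta}\ell^{-\delta})$.

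Over a gap of length $g$, the path $\widetilde N$ moves to $\Pi(u')$, where $u'=u-g(\mu^\ell-\lambda)$. We have $\Pi_0(u')=u+O(g\ell^{1-\alpha})$, while $u'_k\le u_k-cg$ for $k\in\cS$. So $\Pi_0(u')\ge u'$, and therefore $\Pi(u')=\Pi_0(u')$. By \eqref{rates}, this point is within $O(g\ell^{1-\alpha-\delta})$ of $\Pi_0(u-gd^\ell)$.

The total discrepancy is thus at most
\[
Cy^{2\beta}\big(\ell^{1-\alpha}y_1+y^{1+\beta}\ell^{-\delta}\big)+CH\ell^{1-\alpha-\delta}.
\]
At $\beta=0$, the exponents of $y$ in the three terms are $1-(\alpha-1)/2$, $1-\delta$ and $1-\delta$. So the total is negligible for small $\beta$.

\emph{Step 4: removing the truncation.} The coordinates of the martingale $L-L^\ell$ have variance $O(H\ell^{2-\alpha})=O(y^{2-\beta(2-\alpha)})$ at time $H$. By Doob's inequality and (X4), $X(t)-X^\ell(t)$ is likely to be negligible.
\end{proof}

\section{Completion of the proof of Theorem \ref{th1}}\label{sec:completion}

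\subsection{The skeleton chain}

Fix $0<c_0<\min(1/2,\|J_*(0,1)\|)$. Call a state $z$ \emph{calm} if $\|\Theta(z)\|\ge c_0|z|$. For calm states, $\|\Theta(z)\|\asymp|z|$.

For a small $\zeta>0$, to be chosen below, put $\Delta(z)=|z|^{\alpha-\zeta}\ge1$. Define
\[
s_0=0,\qquad Z_n=Z(s_n),\qquad s_{n+1}=s_n+\Delta(Z_n).
\]
We kill this chain at the first index $\nd$ with $s_{\nd}\ge B$. Let $\sP$ be its substochastic kernel. Functions are set to zero after killing unless stated otherwise. Define
\[
\varphi_q(z)=h_q(\Theta(z)){\bf 1}(z\text{ calm}),\qquad
\varphi_{\log}(z)=h_{\log}(\Theta(z)){\bf 1}(z\text{ calm}).
\]
Fix a compact interval $\cI\subset\cQ\cap[-1,1]$ that contains $0$ in its interior, and contains $\kappa$ if $\chi<0$.

\begin{lemma}\label{lem:step}
There is $\eta_1\in(0,\eta]$ such that, with $\zeta=\eta_1/4$, the following hold for $p\in(0,1]$, $q\in\cI\setminus\{0\}$ and all large $y=|z|$.

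{\rm(a)} $\E_z|Z_1|^p\le Cy^p$ and $\E_z[|Z_1|^p;Z_1\text{ not calm}]\le Cy^{p(1-\eta_1)}$.

{\rm(b)} If $z$ is calm, then $Z_1$ is alive and calm with probability $1-O(y^{-\eta_1})$, and
\[
\E_z[|Z_1|^p;Z_1\text{ not calm}]\le Cy^{p-\eta_1}.
\]
Moreover,
\[
\sP\varphi_q(z)-\varphi_q(z)=(m(q)-1)\,b_q(z)\,y^{q-\zeta}+O(y^{q^+-\eta_1}),\qquad\text{where }b_q(z)\asymp1 .
\]
If $\chi=0$, then also $\sP\varphi_{\log}(z)-\varphi_{\log}(z)=O(y^{-\eta_1})$.
\end{lemma}
\begin{proof}
Put $\eta_1=\eta\min\{\varepsilon_0,(\alpha-1)/(2\alpha+2)\}$, with $\varepsilon_0$ from Lemma \ref{lem:holder}. Write $\Delta=\Delta(z)$, and use the coupling of Proposition \ref{prop:approx} at time $\Delta$.

By Lemma \ref{lem:size} and (X4), the variable $y^{-1}(|Z(\Delta)|+\sup_{s\le\Delta}\|X(s)\|)$ has a bounded moment of order $(1+\alpha)/2$. So, by H\"older's inequality, any event $E$ of probability $O(y^{-\eta})$ satisfies
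\begin{equation}\label{bad}
\E_z\Big[\Big(|Z(\Delta)|+\sup_{s\le\Delta}\|X(s)\|\Big)^p;E\Big]\le Cy^{p-2\eta_1},\qquad0\le p\le1 .
\end{equation}
When the approximation holds, \eqref{Theta} gives
\begin{equation}\label{close}
\|\Theta(Z(\Delta))-X(\Delta)\|+\big||Z(\Delta)|-\|X(\Delta)\|\big|\le Cy^{1-\eta}.
\end{equation}
As $c_0<1/2$, the state $Z(\Delta)$ is then either calm or of size $O(y^{1-\eta})$. This proves (a).

Now let $z$ be calm, and put $u=\Theta(z)$. Then $\Delta/\|u\|^\alpha\asymp y^{-\zeta}$. By \eqref{descent}, $\|X\|$ stays above $\|u\|/2$ on $[0,\Delta]$, except with probability $O(y^{-\eta})$. Hence
\[
\P_z\big(\|N(\Delta)\|\le c_0y/4\big)=O(y^{-\eta}).
\]
Apply the second part of Lemma \ref{lem:size} at time $B$. Given $B\le\Delta$, the event in the last display has probability at least $1-Cy^{-\zeta}$. So $\P_z(B\le\Delta)=O(y^{-\eta})$ as well.

Thus, outside an event $E$ of probability $O(y^{-\eta})$, the chain is alive, $\|X\|$ stays above $\|u\|/2$, \eqref{close} holds, and $Z_1$ is calm. With \eqref{bad}, this gives the first two assertions of (b).

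Let $\tau$ be the minimum of $\Delta$ and the first time when $\|X\|\le\|u\|/2$. Outside $E$, Lemma \ref{lem:holder} and \eqref{close} give
\[
|\varphi_q(Z_1)-h_q(X(\tau))|\le Cy^{-\eta_1}\|X(\tau)\|^q .
\]
On $E$ we use \eqref{bad} with $p=q^+$. It follows that $\sP\varphi_q(z)=\E_uh_q(X(\tau))+O(y^{q^+-\eta_1})$. Lemma \ref{lem:short} and scaling give the stated formula. For $\varphi_{\log}$ the argument is the same, with $p=\eta_1$ in \eqref{bad}.
\end{proof}

We need two more facts about the chain.

\smallskip
(F1) \emph{For each $y_0$, the mean number of $n<\nd$ with $|Z_n|\le y_0$ is bounded, uniformly in the initial state.}

Indeed, start from a state of size at most $y_0$. The total service required by the customers present and by the next arrival is tight over such states. The following inter-arrival time exceeds any given constant with positive probability. So the network empties within a bounded time, and hence within a bounded number of steps, with probability bounded away from zero.

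\smallskip
(F2) \emph{Under $\P$, for each $y_0$, the chain reaches a calm state of size above $y_0$ before being killed with positive probability.}

Indeed, with positive probability a service at station $*$ begins before time $B$. Let $s_n$ be the first skeleton time at or after its beginning. As long as this service lasts beyond $s_n$, its length affects neither $s_n$ nor any coordinate of $Z_n$ other than $R_*$. So, with positive probability, $R_*$ is as large as we wish while the other coordinates are bounded by a fixed constant. By \eqref{lip} and Lemma \ref{lem:fluid}(b), $\Theta(Z_n)=R_*J_*(0,1)+O(1)$. This state is calm, by the choice of $c_0$.

\subsection{The case $\chi>0$}

Choose $q\in(0,\eta_1/4]$ with $-q\in\cI$ and $m(-q)<1$. Let $U=\varphi_{-q}$ on calm states, and let $U=1$ on the other states and after killing.

We have $q+\zeta<\eta_1$. By Lemma \ref{lem:step}(b), there is $y_0$ such that $U(Z_n)$ is a supermartingale until the chain is killed, or is not calm, or has size at most $y_0$. At that time $U\ge c$. So, from a calm state $z$, this time is finite with probability at most $C|z|^{-q}$.

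If it is infinite, then $B=\infty$, because $\Delta\ge1$. By (F2), $\P(B=\infty)>0$. This is case (iii).

\subsection{A harmonic function for $\chi\le0$}

We define a Lyapunov function $U\ge0$, a weight $\omega$ and an approximately harmonic function $\varphi$.

If $\chi<0$, put $q=\kappa(1-\eta_1/4)$ and $\varphi=\varphi_\kappa$, and let
\[
(U(z),\omega(z))=\begin{cases}(\varphi_q(z),\,|z|^{q-\zeta}),&z\text{ calm},\\(|z|^\kappa,\,|z|^\kappa),&\text{otherwise}.\end{cases}
\]
If $\chi=0$, take any $q\in(0,\eta_1/4]$ with $-q\in\cI$, and put $\varphi=\varphi_{\log}$. Let
\[
(U(z),\omega(z))=\begin{cases}(\sup\varphi_{-q}-\varphi_{-q}(z),\,|z|^{-q-\zeta}),&z\text{ calm},\\(|z|^q,\,|z|^q),&\text{otherwise}.\end{cases}
\]
In the first case $m(q)<1$ and $m(\kappa)=1$. In the second case $m(-q)>1$, by strict convexity.

We claim that, for all large $|z|$,
\begin{equation}\label{drift}
\sP U(z)\le U(z)-c\,\omega(z),\qquad|\sP\varphi(z)-\varphi(z)|\le C\omega(z).
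\end{equation}
For calm $z$, apply Lemma \ref{lem:step}(b). All error terms are $O(|z|^{\kappa-\eta_1})$ if $\chi<0$, and $O(|z|^{q-\eta_1})$ if $\chi=0$. Both are $o(\omega(z))$. For the other states, Lemma \ref{lem:step}(a) gives $\sP U=o(U)$ and $\sP|\varphi|\le C\omega$. This proves \eqref{drift}.

On bounded sets, $\sP U$ and $\sP\varphi-\varphi$ are bounded. So \eqref{drift} and (F1) imply
\begin{equation}\label{green}
\E_z\sum_{n<\nd}\omega(Z_n)\le C(1+U(z)).
\end{equation}
We can therefore define
\begin{equation}\label{V}
V(z)=\varphi(z)+\E_z\sum_{n<\nd}(\sP\varphi-\varphi)(Z_n).
\end{equation}
This function satisfies $\sP V=V$ and $|V-\varphi|\le C(1+U)$.

Let $n_R$ be the first $n<\nd$ with $|Z_n|>R$. Put $n_R=\infty$ if there is none, and let $E_R=\{n_R<\infty\}$. By \eqref{green}, $n_R\wedge\nd<\infty$ a.s. Optional stopping gives
\[
\E_z[\varphi(Z_{n_R});E_R]=\varphi(z)+\E_z\sum_{n<n_R\wedge\nd}(\sP\varphi-\varphi)(Z_n).
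\]
By \eqref{green} and dominated convergence, as $R\to\infty$,
\begin{equation}\label{exit}
\E_z[\varphi(Z_{n_R});E_R]\to V(z),\qquad\E_z[\omega(Z_{n_R});E_R]\to0 .
\end{equation}
For all $R$, both expectations are at most $|\varphi(z)|+C(1+U(z))$.

In particular $V\ge0$. On large calm states $U=o(\varphi)$, so $V>0$ there. By (F2) and $\sP V=V$,
\begin{equation}\label{positive}
0<\E V(Z_0)<\infty .
\end{equation}
Finiteness holds because $\E|Z_0|<\infty$.

Let
\[
S_z(R)=\E_z\sum_{n<\nd}\Delta(Z_n){\bf 1}(|Z_n|\le R)
\]
be the mean total length of the steps that start at size at most $R$. By Markov's inequality,
\begin{equation}\label{upper}
\P_z(B>t)\le\P_z(E_R)+S_z(R)/t .
\end{equation}
Applying Lemma \ref{lem:size} to each step, we also have, for $|z|\le R$ and $r\ge CR$,
\begin{equation}\label{overshoot}
\P_z(E_R,\ |Z_{n_R}|>r)\le CS_z(R)\,r^{-\alpha}.
\end{equation}

\subsection{The case $\chi=0$}

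For $|z'|\le R$ we have $\Delta(z')\le R^{\alpha+q}\omega(z')$. So \eqref{green} gives $S_z(R)\le C|z|^qR^{\alpha+q}$. By \eqref{overshoot},
\[
\E_z\big[\log|Z_{n_R}|;\,E_R,\ |Z_{n_R}|>R^{1+2q}\big]\to0 .
\]
By the second limit in \eqref{exit}, the non-calm exit states also contribute $o(1)$ to $\E_z[\log|Z_{n_R}|;E_R]$. On calm states, $\varphi(z')=\log|z'|+O(1)$. So the first limit in \eqref{exit} shows that all limit points of $\P_z(E_R)\log R$ lie in $[V(z)/(1+2q),V(z)]$.

Neither the chain nor $V$ depends on $q$. Letting $q\downarrow0$, we get
\[
\P_z(E_R)\log R\to V(z).
\]
With $R=t^{1/(\alpha+2q)}$, inequality \eqref{upper} gives $\limsup\P_z(B>t)\log t\le(\alpha+2q)V(z)$.

For the lower bound, take $R=t^{1/\alpha+q}$. If $E_R$ occurs and $|Z|\le R$ on $[0,t]$, then $B>t$. Hence Lemma \ref{lem:size} gives $\P_z(B>t)\ge\P_z(E_R)-Ct^{-\alpha q}$ for large $t$. Letting $q\downarrow0$ in both bounds, we obtain
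\[
\P_z(B>t)\log t\to\alpha V(z).
\]
For fixed $q$, the bounds stated after \eqref{exit} give $\P_z(E_R)\log R\le C|z|^q$. By \eqref{upper}, $\P_z(B>t)\log t\le C|z|^q$ as well. We may therefore integrate over $Z_0$. By \eqref{positive}, this is case (ii), with $A=\alpha\,\E V(Z_0)$.

\subsection{The case $\chi<0$}

\emph{Step 1: upper bounds.} We have $\varphi(z')+\omega(z')\ge c|z'|^\kappa$ for all states $z'$. So the bounds stated after \eqref{exit} give
\[
\P_z(E_R)\le C|z|^\kappa R^{-\kappa}.
\]
We use this to estimate $S_z(R)$. For a non-calm state of size at most $R$, we have $\Delta\le R^{\alpha-\kappa}\omega$. By \eqref{green}, these states contribute at most $C|z|^\kappa R^{\alpha-\kappa}$.

The chain visits a calm state with size in $[2^i,2^{i+1})$ with probability at most $C|z|^\kappa2^{-i\kappa}$. On such states, $U\le C2^{iq}$ and $\Delta\le C2^{i(\alpha-q)}\omega$. Apply \eqref{green} from the first such visit. It shows that these states contribute at most $C|z|^\kappa2^{i(\alpha-\kappa)}$.

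Summing over $i$, and then using \eqref{upper} with $R=t^{1/\alpha}$, we get
\begin{equation}\label{apriori}
S_z(R)\le C|z|^\kappa R^{\alpha-\kappa},\qquad\P_z(B>t)\le C|z|^\kappa t^{-\kappa/\alpha}.
\end{equation}

\emph{Step 2: large initial states.} Let $y\to\infty$ along a sequence, with $|z_y|\le y$ and $\Theta(z_y)/y\to u\ne0$. We claim that, for $0<s\le1$,
\begin{equation}\label{weak}
\P_u(T>s)\le\liminf\P_{z_y}(B>sy^\alpha)\le\limsup\P_{z_y}(B>sy^\alpha)\le\P_u(T\ge s).
\end{equation}
Fix a small $\varepsilon>0$, and consider the grid of positive multiples of $\varepsilon$ up to $2$. By Proposition \ref{prop:approx}, (X1) and (X2), the values of $N(y^\alpha\cdot)/y$ and $|Z(y^\alpha\cdot)|/y$ on the grid converge jointly in law to those of $X$ and $\|X\|$ under $\P_u$.

Suppose that $B\le sy^\alpha$. By Lemma \ref{lem:size}, we have $\|N\|\le\varepsilon^{1/(2\alpha)}y$ at the next grid time, except with conditional probability $C\varepsilon^{1/2}$. Hence
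\[
\limsup\P_{z_y}(B\le sy^\alpha)\le\P_u\Big(\inf_{s'\le s+\varepsilon}\|X(s')\|\le\varepsilon^{1/(2\alpha)}\Big)+C\varepsilon^{1/2}.
\]
The right-hand side tends to $\P_u(T\le s)$ as $\varepsilon\downarrow0$. This gives the first inequality in \eqref{weak}.

Now suppose that $T<s-2\sqrt\varepsilon$. Apply (X4) at the first time when $\|X\|\le\varepsilon^{1/\alpha}$. Except with probability $C\varepsilon^{1/4}$, there is a grid time before $s-\sqrt\varepsilon$ at which $\|X\|<2\varepsilon^{3/(4\alpha)}$. Apply \eqref{apriori} to the network at the first grid time at which $|Z|<2\varepsilon^{3/(4\alpha)}y$. We get
\[
\limsup\P_{z_y}(B>sy^\alpha)\le\P_u(T\ge s-2\sqrt\varepsilon)+C\varepsilon^{1/4}+C\varepsilon^{\kappa/(4\alpha)}.
\]
Letting $\varepsilon\downarrow0$ proves \eqref{weak}.

\emph{Step 3: exact asymptotics.} Fix $z$ and a small $\varepsilon>0$. Put
\[
y=t^{1/\alpha},\qquad R=\varepsilon y,\qquad\varepsilon'=\varepsilon^{(\alpha-\kappa)/2},\qquad Z'=Z_{n_R}.
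\]
By the Markov property and Markov's inequality,
\[
\E_z[\P_{Z'}(B>t);E_R]\le\P_z(B>t)\le\E_z[\P_{Z'}(B>(1-\varepsilon')t);E_R]+\frac{S_z(R)}{\varepsilon't}.
\]
By \eqref{apriori}, the last term is at most $C_z\varepsilon't^{-\kappa/\alpha}$. By \eqref{overshoot}, \eqref{apriori} and \eqref{exit},
\[
\limsup_{t\to\infty}\E_z\big[|Z'|^\kappa;\,E_R,\ Z'\text{ not calm or }|Z'|>\sqrt\varepsilon\,y\big]\le C_z\varepsilon' .
\]
By \eqref{apriori} again, these exit states contribute at most $(C_z\varepsilon'+o(1))t^{-\kappa/\alpha}$ to the two expectations. They also contribute at most $C_z\varepsilon'+o(1)$ to $\E_z[\varphi(Z');E_R]$.

For the remaining exit states, $\Theta(Z')/y$ lies in a compact subset of $\cM\setminus\{0\}$ and has norm at most $C\sqrt\varepsilon$. Apply \eqref{weak} along convergent subsequences, together with Proposition \ref{prop:T} and the continuity of $h_\kappa$. It follows that, uniformly over these states and for large $t$, both ratios
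\[
\frac{\P_{Z'}(B>t)}{A_0\varphi(Z')\,t^{-\kappa/\alpha}},\qquad
\frac{\P_{Z'}(B>(1-\varepsilon')t)}{A_0\varphi(Z')\,t^{-\kappa/\alpha}}
\]
differ from $1$ by at most a quantity that tends to zero with $\varepsilon$. Let $t\to\infty$, use \eqref{exit}, and then let $\varepsilon\downarrow0$. We obtain
\[
t^{\kappa/\alpha}\,\P_z(B>t)\to A_0V(z).
\]
By \eqref{apriori}, we may integrate over $Z_0$. By \eqref{positive}, this is case (i), with $A=A_0\,\E V(Z_0)$.

The law of $X$ depends only on $\alpha$, $\lambda$, $P$, $\cC$ and $(c_k)$. Theorem \ref{th1} is proved. \qed

\section{Determining the case and the exponent}\label{sec:explicit}

\subsection{Proof of Theorem \ref{th2}}

The number $r_k$ is the probability of reaching $k$ from $1$, multiplied by the probability of reaching $1$ from $k$. It is less than one because every customer eventually leaves.

The cone $\cM$ is now the ray spanned by $G_1$. We describe a point $u$ of it by $W=u_1$, so that $u_k=Wg_{1,k}/g_{1,1}$. Let $k\ne1$ and $u'=\Pi(u+\lambda_kse_k)$. The vector $u+\lambda_ks\,\Pi(e_k)$ belongs to $\cK$, so $u'_k=u_k+\lambda_ks$. Also $u'\ge u'_k\Pi(e_k)$.

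For $i\ne1,k$ we have $u'_i=(u'P)_i$. If $u'_1>W$, this holds for $i=1$ as well, and then $u'=u'_k\Pi(e_k)$. Therefore an atom $(t,k,s)$ with $k\ne1$ produces the jump
\[
W\longmapsto\max(W,\ r_kW+\gamma_ks).
\]
Apart from these jumps, $W=X_1$ has the increments of $L_1$ as long as it stays away from zero.

Integration by parts gives
\begin{align*}
\int_0^\infty\big[\max(1,r_k+\gamma_ks)^q-1\big]\frac{\alpha\,ds}{s^{1+\alpha}}&=q\gamma_k^\alpha\int_1^\infty\frac{x^{q-1}\,dx}{(x-r_k)^\alpha},\\
\int_0^\infty\big[(1+\lambda_1s)^q-1-q\lambda_1s\big]\frac{\alpha\,ds}{s^{1+\alpha}}&=q\lambda_1^\alpha\int_1^\infty\frac{x^{q-1}-1}{(x-1)^\alpha}\,dx .
\end{align*}
One more integration by parts reduces the last integral to a Beta integral:
\[
\int_1^\infty\frac{x^{q-1}-1}{(x-1)^\alpha}\,dx=\frac{q-1}{\alpha-1}\int_0^\infty\frac{x^{1-\alpha}\,dx}{(1+x)^{2-q}}
=-\frac{\Gamma(2-\alpha)\Gamma(\alpha-q)}{(\alpha-1)\Gamma(1-q)} .
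\]
At $q=0$ this equals $-\pi/|\sin\pi\alpha|$. The integral forms show that $\Psi$ is strictly increasing, since (A3) makes at least one of its coefficients positive.

Start $X$ from $v$, and let $\tau$ be as in Lemma \ref{lem:short}. By It\^o's formula and the identities above, for $q\in\cI$,
\begin{align*}
\E W(\tau)^q-W(0)^q&=q\Psi(q)\,\E\int_0^\tau W^{q-\alpha}ds,\\
\E\log W(\tau)-\log W(0)&=\Psi(0)\,\E\int_0^\tau W^{-\alpha}ds .
\end{align*}
On a ray, $h_q$ is a positive multiple of $W^q$, and $h_{\log}$ differs from $\log W$ by a constant. Comparing with Lemma \ref{lem:short}, we see that $\chi$ has the sign of $\Psi(0)$, and that $m(\kappa)=1$ implies $\Psi(\kappa)=0$. The result now follows from Theorem \ref{th1}. \qed

\subsection{Proof of Theorem \ref{th3}}

(a) If $c_j=0$, then $X_j$ is non-decreasing by (X3). So $Y\ge1$ under $\P_v$. As $Y$ has a density, $\chi>0$.

(b) Fix $q\in(0,1)$, and let $\|u\|=1$. The path $\Pi_0(u-td^1)$ is at zero by time
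\[
t_0=\max_{j\in\cC}w_j/d_j^1=O(\alpha-1).
\]
By \eqref{compare}, its distance from $X$ on $[0,t_0]$ is at most a constant, independent of $\alpha$, times the sum of three quantities. These are the supremum of $\|L-L^1\|$, the sum of the marks above $1$, and the largest mark at the stations in $\cS$, all taken up to time $t_0$.

The $q$-th moment of each quantity tends to zero as $\alpha\downarrow1$. Indeed, the coordinates of $L-L^1$ have variance $O(t_0)$. The sum of the $q$-th powers of the marks above $1$ has mean $O(t_0)$. The largest mark exceeds $r$ with probability at most $Ct_0r^{-\alpha}$. So, for $\alpha$ close to $1$ and uniformly in $u$,
\[
\E_u\|X(t_0)\|^q\le1/2,\qquad\E_u\sup_{t\le t_0}\|X(t)\|^q\le2 .
\]
Iterate this, giving a step that starts at norm $r$ the length $t_0r^\alpha$. The norms at the ends of the steps tend to zero geometrically fast, so the total length of the steps is finite and at least $T$. Hence $\E_v(X^*)^q\le\sum_{n\ge0}2^{1-n}<\infty$.

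Since $m(q)^n\le\E_v(X^*)^q$ for all $n$, we get $m(q)\le1$. By strict convexity, $\chi<0$ and $\kappa\ge q$. As $q<1$ was arbitrary, the proof is complete. \qed

\subsection{Example of a 2-server network}

Let every customer visit station $2$, then station $1$, and then leave. Assume $\rho_2<\rho_1=1$ and $c_1>0$. Here $\lambda_1=\lambda_2=\gamma_2=1/a$ and $r_2=0$, so the first integral in \eqref{Psi} equals $1/(\alpha-q)$. There are three cases.
\begin{enumerate}
\item If $c_2/c_1<\alpha\pi/|\sin\pi\alpha|$, then $\P(B>x)\sim Ax^{-\kappa/\alpha}$, where $\kappa$ solves
\[
\frac{\Gamma(2-\alpha)\,\Gamma(1+\alpha-\kappa)}{(\alpha-1)\,\Gamma(1-\kappa)}=\frac{c_2}{c_1}.
\]
As the ratio $c_2/c_1$ increases from $0$ to the threshold, $\kappa$ decreases from $1$ to $0$.
\item If $c_2/c_1=\alpha\pi/|\sin\pi\alpha|$, then $\P(B>x)\sim A/\log x$.
\item If $c_2/c_1>\alpha\pi/|\sin\pi\alpha|$, then $\P(B=\infty)>0$.
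\end{enumerate}
For $\alpha=3/2$ the threshold is $3\pi/2$, and equal tail constants give $\kappa\approx0.725$.

If the stations are visited in the opposite order, then $\gamma_2=0$, and $\P(B>x)\sim Ax^{-1/\alpha}$ for every $c_2$. So exchanging two stations in series can turn a transient network into a recurrent one.

\section{Prospective generalisations}\label{sec:open}

None of the statements in this section is proved here.

Assumption (A3) excludes, for example, two critical queues in parallel that are both fed directly from outside. The limiting model and Proposition \ref{prop:approx} do not use it. Removing it would require a regeneration scheme built on several big jumps.

The remainder term in (A2) makes the approximation errors summable. For general regularly varying tails, we expect the classification to persist when $\chi\ne0$, with a slowly varying factor in case (i). Inter-arrival times with a tail of order $x^{-\alpha}$ would add negative jumps to $X$.

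Finally, the stable-case formula of \cite{FMY} contains the mean number of customers served in a busy period. Let the loads of the stations in $\cC$ be $1-\varepsilon$. The network should then behave as a critical one up to times of order $\varepsilon^{-\alpha/(\alpha-1)}$. In case (i), this suggests that the mean has order $\varepsilon^{-(\alpha-\kappa)/(\alpha-1)}$. This is the classical order $1/\varepsilon$ only when $\kappa=1$.

\appendix
\section{A maximal inequality for random sums}

\begin{lemma}\label{lem:max}
Let $\xi_1,\xi_2,\dots$ be i.i.d.\ with mean zero and $\P(|\xi_1|>x)=O(x^{-p})$, where $1<p<2$. For every stopping time $\nu$ and all $r>0$,
\[
\P\Big(\max_{n\le\nu}|\xi_1+\dots+\xi_n|>r\Big)\le Cr^{-p}\,\E\nu .
\]
\end{lemma}
\begin{proof}
Put $\xi_i'=\xi_i{\bf 1}(|\xi_i|\le r)$. Then $|\E\xi_1'|\le Cr^{1-p}$ and ${\rm Var}\,\xi_1'\le Cr^{2-p}$. The event in question implies one of three others: $\xi_i\ne\xi_i'$ for some $i\le\nu$; or $\nu|\E\xi_1'|>r/2$; or the centred partial sums of the $\xi_i'$ exceed $r/2$ in modulus by time $\nu$. Each has probability at most $Cr^{-p}\E\nu$, by the inequalities of Markov and Doob and Wald's identities.
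\end{proof}

\section{Tail asymptotics for perpetuities}

The following result is due to Kesten \cite{Kesten} and Goldie \cite[Theorem 4.1]{Goldie}. We apply it with $(M_1,M_2)=(Y^\alpha,\varrho)$ under $\P_v$, and $s=\kappa/\alpha$.

\begin{theorem}\label{th:KG}
Let $M_1,M_2$ be strictly positive random variables, with $\log M_1$ non-arithmetic. Suppose that, for some $s>0$,
\[
\E M_1^s=1,\qquad\E M_1^s\log^+M_1<\infty,\qquad\E M_2^s<\infty .
\]
Let $(M_{1,n},M_{2,n})$ be i.i.d.\ copies of $(M_1,M_2)$. Then $T=\sum_{n\ge1}M_{1,1}\cdots M_{1,n-1}M_{2,n}$ is finite a.s., and $\P(T>t)\sim A_0t^{-s}$, where
\[
A_0=\frac{\E[(M_2+M_1T)^s-(M_1T)^s]}{s\,\E[M_1^s\log M_1]}\in(0,\infty).
\]
In this formula, $T$ is independent of $(M_1,M_2)$.
\end{theorem}

\end{document}
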